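# Reading-off the Bianchi identities and the on-shell scalar potentials with U-dual fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known master formulae for the type IIB scalar potential with the U-dual fluxes $(F,H)$, $(Q,P)$, $(P',Q')$ and $(H',F')$ treat all these fluxes as free, because their Bianchi identities have not been available beyond tori. We obtain such identities for Calabi-Yau orientifolds from the supersymmetric Ward identity, which compares the potentials computed from the two gravitini of the parent theory. They consist of a locality condition and five bivector identities built from the triple intersection numbers. They reduce the master formula from 36 pieces to 20, plus brane tensions, for an arbitrary prepotential. We solve them for every smooth intersection cubic with at least two Kähler moduli: a non-zero prime flux confines all fluxes to an isotropic plane, so that they carry no D3 or D7 charge. With one Kähler modulus, the eight flux three-forms span at most three dimensions. For $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ the same principle gives all the constraints of maximal supergravity, and the 2816 terms of the known formula reduce to 576. We prove that both numbers are minimal.

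## 1 Introduction

Successive S- and T-dualities complete the type IIB flux superpotential to a polynomial with four S-dual pairs of fluxes [2–4]. For the $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold the resulting potential has 76276 terms, which fall to 10888 once the RR axions are absorbed in the fluxes [5, 6]. Biswas, Leontaris and Shukla [1] absorbed the remaining axions and reached 2816 terms. They also gave master formulae for Calabi-Yau (CY) orientifolds in terms of topological data. Two questions remain.

- Which fluxes can be present together? Beyond tori, the Bianchi identities with prime fluxes are listed as an open problem in [1] and in the follow-up [7].
- How much of the master formula survives once these identities hold?

For $(F,H,Q)$ the cohomological identities are known, and the potential agrees with that of $\mathcal N=2$ gauged supergravity up to tadpoles [8–10]. Some identities with $P$ flux have been proposed from S-duality [11, 12]. On tori there are further "missing" identities, whose status on a CY has been unclear [11, 13]. Toroidal constraints have also been extracted by comparing potentials of theories with different amounts of supersymmetry [14, 15], and have been used to drop terms from the $(F,H,Q)$ potential [16].

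We borrow the idea of comparing potentials. However, we compare two $\mathcal N=1$ potentials with each other, so the parent gauging need not be known. This gives the following.

- The Bianchi identities for all eight flux types, and the corresponding on-shell master formula, can be read off for every CY orientifold of the class treated in [1].
- For generic intersection numbers the identities can be solved, and they exclude almost all prime fluxes.
- For the torus we find the smallest possible number of terms, both off-shell and on-shell.

By Bianchi identities we mean the conditions for the bulk theory to descend from gauged $\mathcal N=2$ supergravity, with three-branes and seven-branes as the only sources. The identities we derive are necessary for this. We do not claim that they suffice for a string embedding.

Section 2 fixes the conventions and Section 3 splits the master formula in two. Section 4 derives the identities, Section 5 solves them in three classes of models, and Section 6 concludes.

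## 2 Effective potentials with U-dual fluxes

### 2.1 Moduli and symplectic data

As in [1], we take O3/O7 orientifolds with $h^{1,1}_-=h^{2,1}_+=0$. We write $n=h^{1,1}_+$ and $N=h^{2,1}_-+1$. The chiral fields are $S=C_0+is$, $T_\alpha=\rho_\alpha-i\tau_\alpha$ and $U^i=v^i-iu^i$, and

$$
\mathcal V=\tfrac16\kappa_{\alpha\beta\gamma}t^\alpha t^\beta t^\gamma,\qquad \tau_\alpha=\partial_\alpha\mathcal V,\qquad \kappa_{\alpha\beta}=\kappa_{\alpha\beta\gamma}t^\gamma ,
$$

$$
K=K_{\rm cs}-\ln(2s)-2\ln\mathcal V,\qquad e^{-K_{\rm cs}}=-i\langle\Omega,\bar\Omega\rangle . \tag{2.1}
$$

Here $\langle\,,\rangle$ is the intersection pairing on $H^3=H^3(X,\mathbb R)$. **The symbol $\wedge$ always denotes the exterior product in $\Lambda^2H^3$.** Thus $A\wedge B=0$ means that $A$ and $B$ are parallel.

The prepotential is arbitrary. We assume only that the $2N$ periods are linearly independent functions of $U$. This holds at large complex structure, where $\ell_{ij}=\ell_{ijk}u^k$ is invertible.

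Let $Z(A)=e^{K_{\rm cs}/2}\langle A,\Omega\rangle$, and let a dot denote contraction with $K^{i\bar j}$. For real $A,B$ we define

$$
\begin{aligned}
\mathsf Z(A,B)&={\rm Re}\,Z(A)\overline{Z(B)},\qquad \mathsf A(A\wedge B)=2\,{\rm Im}\,Z(A)\overline{Z(B)},\\
\mathsf M(A,B)&=\mathsf Z(A,B)+{\rm Re}\,DZ(A)\cdot\overline{DZ(B)} .
\end{aligned}\tag{2.2}
$$

Let $\Pi=\sum_\Lambda\mathcal A_\Lambda\wedge\mathcal B^\Lambda$ in a symplectic basis. Expanding $A$ and $B$ in $\Omega$, $D_i\Omega$ and their conjugates, and using (2.1), gives the standard relations

$$
2\,{\rm Im}\,DZ(A)\cdot\overline{DZ(B)}=\mathsf A(A\wedge B)-\langle A,B\rangle,\qquad \mathsf A(\Pi)=1. \tag{2.3}
$$

For the perturbative prepotential of [1] these quantities are read off from

$$
\begin{aligned}
Z(A)&=e^{K_{\rm cs}/2}\big(A_0-iu^iA_i-\sigma_iA^i+i(\mathcal U+\gamma)A^0\big),\\
D_iZ(A)&=e^{K_{\rm cs}/2}\big(A_i-i\ell_{ij}A^j-\sigma_iA^0\big)-\frac{2i\sigma_i}{4\,\mathcal U+\gamma}Z(A).
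\end{aligned}\tag{2.4}
$$

Here $\mathcal U=\frac16\ell_{ijk}u^iu^ju^k$, $\sigma_i=\partial_i\mathcal U$ and $e^{-K_{\rm cs}}=8\,\mathcal U+2\gamma$. The components of $A$ are those of [1], with the $v^i$ and the rational shifts absorbed.

### 2.2 The superpotential and the axionic fluxes

The superpotential is $W=\langle\mathcal G,\Omega\rangle$, where $\mathcal G=\mathbf F(T)-S\,\mathbf H(T)$ and

$$
\begin{aligned}
\mathbf F&=F+Q^\alpha T_\alpha+\tfrac12P'^{\alpha\beta}T_\alpha T_\beta+\tfrac16H'^{\alpha\beta\gamma}T_\alpha T_\beta T_\gamma,\\
\mathbf H&=H+P^\alpha T_\alpha+\tfrac12Q'^{\alpha\beta}T_\alpha T_\beta+\tfrac16F'^{\alpha\beta\gamma}T_\alpha T_\beta T_\gamma .
\end{aligned}\tag{2.5}
$$

We let the prime fluxes be arbitrary constant symmetric tensors valued in $H^3$, so any narrower ansatz is included.

With $\partial=\tau_\alpha\,\partial/\partial\rho_\alpha$, the axionic fluxes are the real three-forms

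$$
\begin{aligned}
(f,q,p',h')&=\big(1,\partial,\tfrac12\partial^2,\tfrac16\partial^3\big)\big(\mathbf F(\rho)-C_0\mathbf H(\rho)\big),\\
(h,p,q',f')&=\big(1,\partial,\tfrac12\partial^2,\tfrac16\partial^3\big)\,\mathbf H(\rho).
\end{aligned}\tag{2.6}
$$

An upper index on one of these denotes a $\tau$-derivative, for example $p'^\alpha=\partial p'/\partial\tau_\alpha$.

## 3 Generic scalar potential: even and odd parts

Define $\mathcal G^S=\mathcal G-2is\,\partial_S\mathcal G$, $\mathcal G^\alpha=\partial\mathcal G/\partial T_\alpha$ and $\mathcal G^\sharp=\mathcal G+2i\tau_\alpha\mathcal G^\alpha$. The Kähler moduli sector has

$$
K^{\alpha\bar\beta}=4(\tau_\alpha\tau_\beta-\mathcal V\kappa_{\alpha\beta}),\qquad K^{\alpha\bar\beta}K_{\bar\beta}=2i\tau_\alpha,\qquad K^{\alpha\bar\beta}K_\alpha K_{\bar\beta}=3 .
$$

Completing squares in the F-term potential, as in the second formulation of [1], gives

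$$
2s\mathcal V^2\,V=|DZ(\mathcal G)|^2-|Z(\mathcal G)|^2+|Z(\mathcal G^S)|^2+|Z(\mathcal G^\sharp)|^2-4\mathcal V\kappa_{\alpha\beta}Z(\mathcal G^\alpha)\overline{Z(\mathcal G^\beta)} . \tag{3.1}
$$

Write $\mathcal G=x+iy$, and likewise for the other three forms. Taylor expansion in $\tau$ gives

$$
\begin{aligned}
x&=f-p'-s(p-f'), & y&=-q+h'-s(h-q'),\\
x^\sharp&=f+3p'+s(p-5f'), & y^\sharp&=q-5h'-s(h+3q'),\\
x^\alpha&=q^\alpha-h'^\alpha-sq'^\alpha, & y^\alpha&=-p'^\alpha-s(p^\alpha-f'^\alpha).
\end{aligned}\tag{3.2}
$$

The forms $x^S,y^S$ are $x,y$ with $s\to-s$.

Besides $W_+=W$, consider $W_-=\langle\mathcal G,\bar\Omega\rangle$, which is holomorphic in $S,T_\alpha,\bar U^i$. With the same $K$, these define potentials $V_+=V$ and $V_-$. We set

$$
V_{\rm even}=\tfrac12(V_++V_-),\qquad V_{\rm odd}=\tfrac12(V_+-V_-).
$$

Passing from $V_+$ to $V_-$ conjugates $Z$ and $DZ$ on real forms. It therefore preserves $\mathsf Z$ and $\mathsf M$ and reverses the imaginary parts in (2.3). Now insert

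$$
|Z(x+iy)|^2=\mathsf Z(x,x)+\mathsf Z(y,y)+\mathsf A(x\wedge y)
$$

and its analogue for $DZ$ in (3.1), and expand with (3.2). This gives our master formula.

**Result 1.** *For all fluxes $V=V_{\rm even}+V_{\rm odd}$, where*

$$
\begin{aligned}
2s\mathcal V^2\,V_{\rm even}={}&\mathsf M(x,x)+\mathsf M(y,y)-4\mathcal V\kappa_{\alpha\beta}\big[\mathsf Z(x^\alpha,x^\beta)+\mathsf Z(y^\alpha,y^\beta)\big]\\
&+8\big[\mathsf Z(f+p',p')-\mathsf Z(q-3h',h')\big]\\
&+8s\big[\mathsf Z(f,p-2f')-\mathsf Z(h,q-2h')-3\mathsf Z(p',f')+3\mathsf Z(h',q')\big]\\
&+8s^2\big[\mathsf Z(h+q',q')-\mathsf Z(p-3f',f')\big],
\end{aligned}\tag{3.3}
$$

$$
2s\mathcal V^2\,V_{\rm odd}=b+\mathsf A(\mathfrak B),\qquad b=-\langle x,y\rangle,\qquad \mathfrak B=x^S\wedge y^S+x^\sharp\wedge y^\sharp-4\mathcal V\kappa_{\alpha\beta}\,x^\alpha\wedge y^\beta . \tag{3.4}
$$

Neither $b$ nor the bivector $\mathfrak B$ depends on the complex structure. Expanding the latter gives

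$$
\tfrac14\mathfrak B=R_3+R_5-s\,(S_2+S_4+S_6)+s^2(\tilde R_3+\tilde R_5), \tag{3.5}
$$

where the subscript is the degree in $\tau$, counting $\mathcal V\kappa_{\alpha\beta}$ as degree two, and

$$
\begin{aligned}
R_3&=p'\wedge q-f\wedge h'+\mathcal V\kappa_{\alpha\beta}\,q^\alpha\wedge p'^\beta,\\
R_5&=4h'\wedge p'-\mathcal V\kappa_{\alpha\beta}\,h'^\alpha\wedge p'^\beta,\\
S_2&=f\wedge q'+p'\wedge h-\mathcal V\kappa_{\alpha\beta}\,q^\alpha\wedge p^\beta,\\
S_4&=2p'\wedge q'-q\wedge f'-h'\wedge p-\mathcal V\kappa_{\alpha\beta}\big(p'^\alpha\wedge q'^\beta-q^\alpha\wedge f'^\beta-h'^\alpha\wedge p^\beta\big),\\
S_6&=6h'\wedge f'-\mathcal V\kappa_{\alpha\beta}\,h'^\alpha\wedge f'^\beta .
\end{aligned}\tag{3.6}
$$

The tilde replaces $(f,q,p',h')$ by $(h,p,q',f')$. So $\tilde R_k$ is the coefficient of $C_0^2$ in $R_k$.

The potential has 36 pieces, one for each pair of flux types. The 20 pairs inside $\{f,p,p',f'\}$ or inside $\{h,q,q',h'\}$ make up $V_{\rm even}$. The 16 mixed pairs make up $V_{\rm odd}$.

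## 4 Reading-off the Bianchi identities

### 4.1 The Ward identity

In gauged $\mathcal N=2$ supergravity the gravitino mass matrix is proportional to $(\sigma^x)_{AB}\langle\mathcal P^x,\Omega\rangle$, where the moment maps $\mathcal P^x$ are real three-forms. On the orientifold locus $\mathcal P^3$ gives the D-terms, which are absent here, and $\mathcal P^1+i\mathcal P^2$ is proportional to $\mathcal G$ [8, 9]. The matrix is thus diagonal, with entries proportional to $W_+$ and $\overline{W_-}$.

Each gravitino defines an $\mathcal N=1$ truncation with the same scalars [17]. The supersymmetric Ward identity equates a bilinear in the fermion shifts to $V\delta^A_B$, so the two truncations have the same potential. Hence $V_{\rm odd}=0$ without sources.

BPS sources single out one gravitino and add their tension, which tadpole cancellation ties to the flux-induced charges. For $(F,H,Q)$ this is the relation found in [10]. Admitting three-branes and the S-duality triplet of seven-branes, but no other exotic sources, we require

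$$
V_{\rm odd}=\frac{\mathcal T}{2s\mathcal V^2},\qquad \mathcal T=s\,\nu_3+\tau_\alpha\big(\nu^\alpha_D-C_0\,\nu^\alpha_I+|S|^2\nu^\alpha_{NS}\big), \tag{4.1}
$$

with constant charges $\nu$.

A second necessary condition is mutual locality of the electric and magnetic gauge charges [18], violated only by these sources. It reads $b=\mathcal T$. Since $b=-\frac i2\langle\mathcal G,\bar{\mathcal G}\rangle$, we can compare monomials in $S,T,\bar S,\bar T$ to write it as

$$
\begin{gathered}
\langle F,H\rangle=\nu_3,\quad \langle F,Q^\alpha\rangle=\nu_D^\alpha,\quad \langle H,P^\alpha\rangle=\nu^\alpha_{NS},\quad \langle F,P^\alpha\rangle=\langle H,Q^\alpha\rangle=\tfrac12\nu^\alpha_I,\\
\text{all other pairings of two flux three-forms vanish.}
\end{gathered}\tag{4.2}
$$

We will see that (4.2) usually follows from (4.1) alone.

### 4.2 The identities

We call $\mathcal V$ **generic** in either of two cases:

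- **(G)** no non-zero cubic form $c(\tau)$ becomes divisible by $\mathcal V(t)$ on substituting $\tau=\tau(t)$;
- $n=2$ and $\mathcal V$ has three distinct complex roots.

Condition (G) is a linear-algebra test on $\kappa_{\alpha\beta\gamma}$, and it also excludes forms of lower degree.

Every smooth cubic with $n\ge2$ is generic. Indeed, for $n\geq3$ a form divisible by $\mathcal V$ vanishes on the dual variety of $\{\mathcal V=0\}$. That variety is an irreducible hypersurface of degree $3\cdot2^{n-2}\ge6$ [19]. In particular, all diagonal Swiss-cheese volumes are generic.

**Result 2.**

*(i) The Ward identity (4.1) holds if and only if $\mathfrak B=(\mathcal T-b)\,\Pi$.*

*(ii) Given (4.2), it is equivalent to*

$$
R_3=R_5=S_2=S_4=S_6=0\qquad\text{for all }t^\alpha,\ \rho_\alpha,\ C_0 . \tag{4.3}
$$

*The scalar potential is then $V=V_{\rm even}+\mathcal T/(2s\mathcal V^2)$, with $V_{\rm even}$ given by (3.3).*

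*(iii) The Ward identity implies (4.2) by itself if (a) $h^{2,1}_->n+1$, or (b) $n=1$, or (c) $\mathcal V$ is generic and $h^{2,1}_-\neq1$.*

The expressions (3.6) are polynomials in $t,\rho,C_0$. Their coefficients are therefore explicit quadratic flux constraints that involve only $\kappa_{\alpha\beta\gamma}$.

*Proof.* Fix $S$ and $T$, and put $B=\mathfrak B-(\mathcal T-b)\Pi$. By (2.3) and (3.4), the Ward identity says that $\mathsf A(B)=0$ for all $U$. This reads $B^{IJ}\varpi_I(U)\overline{\varpi_J(U)}=0$, where the $\varpi_I$ are the periods. Products of independent holomorphic functions with their conjugates are independent, so $B=0$. This proves (i). Part (ii) follows by separating the powers of $s$ and the degrees in $t$ in (3.5).

For (iii), let $\beta=b-\mathcal T$, so that $\mathfrak B=-\beta\,\Pi$. Diagonalizing $\kappa_{\alpha\beta}$ in (3.4) writes $\mathfrak B$ as a sum of $n+2$ decomposable bivectors. Since $\Pi$ has rank $2N$, we get $\beta=0$ whenever $N>n+2$. This is case (a).

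For the other cases, let $\mathcal L_S$ be the substitution $s\to-s$, let $\vartheta=\tau_\alpha\partial_{\tau_\alpha}$, and define

$$
\mathcal L_T=\vartheta^2-3\vartheta+3-\mathcal V\kappa_{\alpha\beta}\partial_{\tau_\alpha}\partial_{\tau_\beta}+(\tau_\alpha\tau_\beta-\mathcal V\kappa_{\alpha\beta})\partial_{\rho_\alpha}\partial_{\rho_\beta}.
$$

For holomorphic $w_1,w_2$ one has

$$
\mathcal L_T(w_1\bar w_2)=w_1^\sharp\overline{w_2^\sharp}+2w_1\bar w_2-4\mathcal V\kappa_{\alpha\beta}w_1^\alpha\overline{w_2^\beta}.
$$

Since $x\wedge y=\frac i2\mathcal G\wedge\bar{\mathcal G}$, it follows that $\mathfrak B=(\mathcal L_S+\mathcal L_T-2)(x\wedge y)$. The same operator annihilates $\mathcal T$. Contracting $\mathfrak B=-\beta\Pi$ with the intersection form therefore gives

$$
(\mathcal L_S+\mathcal L_T-2)\beta=N\beta .
$$

The polynomial $\beta$ is odd under $(s,\tau)\to(-s,-\tau)$. Its part even in $\tau$ thus has $\mathcal L_T$-eigenvalue $\mu=N+3$, and its part odd in $\tau$ has $\mu=N+1$. Suppose that one of these parts is non-zero, and let $\beta_d$ be its term of lowest degree $d$ in $\tau$.

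We first note that $d\le3$. On a generic line $T=\rho+z\tau$ this part is a non-zero polynomial of degree at most three in $z$, and it is divisible by $(z-\bar z)^d$.

The $\rho$-derivatives in $\mathcal L_T$ raise the degree in $\tau$, so

$$
(d^2-3d+3-\mu)\,\beta_d=\mathcal V\kappa_{\alpha\beta}\partial_{\tau_\alpha}\partial_{\tau_\beta}\beta_d . \tag{4.4}
$$

For $d=0,1$ the right side vanishes and the factor on the left is $-N$, which is impossible. For $d=2,3$ the factor is $-N-2$ and $2-N$ respectively.

If $n=1$, then $\mathcal V\kappa_{11}=\frac23\tau^2$. The right side is $\frac43\beta_2$ or $4\beta_3$, a contradiction. This is case (b).

If $N\ne2$, then (4.4) makes $\beta_d$ divisible by $\mathcal V$, which contradicts (G). For $n=2$ with distinct roots, choose complex coordinates with $\mathcal V=\frac13(t_1^3+t_2^3)$, so that $\tau_\alpha=t_\alpha^2$. The only forms of degree at most three divisible by $\mathcal V$ are multiples of $\tau_1^3-\tau_2^3$. On these the right side of (4.4) equals $4\beta_3$, again a contradiction. This is case (c). ∎

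### 4.3 Models without prime fluxes

**Model A: $(F,H)$.** Here (4.3) is empty and (4.2) is the D3 tadpole condition.

**Model B: $(F,H,Q)$.** Again (4.3) is empty. Equation (4.2) gives the D3 and D7 tadpoles together with $\langle H,Q^\alpha\rangle=\langle Q^\alpha,Q^\beta\rangle=0$. These are exactly the known cohomological identities [8–11].

**Model C: $(F,H,Q,P)$.** Only $S_2$ survives, and it gives

$$
\kappa_{\alpha\beta\gamma}\,Q^\alpha\wedge P^\beta=0\quad\text{in }\Lambda^2H^3 . \tag{4.5}
$$

This is much stronger than the vanishing of the intersection pairings. For a diagonal volume it makes $P^\alpha$ parallel to $Q^\alpha$ for each $\alpha$. It also removes from the potential of [1] the term proportional to $\kappa_{\alpha\beta}$ that mixes $Q$ and $P$.

## 5 Scalar potentials with all the fluxes

### 5.1 CY orientifolds with generic intersection numbers

**Result 3.** *Let $\mathcal V$ be generic and let some prime flux be non-zero. Up to an $SL(2,\mathbb R)$ transformation of $(\mathbf F,\mathbf H)$, the solutions of (4.2) and (4.3) are exactly*

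$$
\begin{aligned}
{\rm I}:&\quad \mathcal G=\big(\varphi(T)-S\psi(T)\big)\,\Gamma, &&\deg\varphi,\ \deg\psi\le3,\\
{\rm II}:&\quad \mathcal G=\Delta+\big(\varphi(T)-S\psi(T)\big)\,\Gamma, &&\deg\varphi=2,\quad\deg\psi\le1,\quad\langle\Delta,\Gamma\rangle=0,
\end{aligned}\tag{5.1}
$$

*where $\varphi,\psi$ are real polynomials and $\Gamma,\Delta\in H^3$. In both families all the charges $\nu$ vanish.*

Thus any non-zero flux-induced three-brane or seven-brane charge forces $P'=Q'=H'=F'=0$. The complete set of constraints is then (4.2) and (4.5).

*Proof.* Both families solve the identities, since each product in (3.6) has either a vanishing factor or two parallel factors. We prove the converse in three steps. Let $E(\rho)$ be any real linear combination of $\mathbf F(\rho)$ and $\mathbf H(\rho)$. Because $C_0$ is arbitrary, $R_3=0$ holds with $f$ replaced by any such $E$.

**Step 1: the identities split.** We claim that the parts of $R_3$ and $S_2$ without the factor $\mathcal V\kappa_{\alpha\beta}$ vanish on their own. That is, for all $\rho$ and $\tau$,

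$$
E\wedge\partial^3E+3\,\partial E\wedge\partial^2E=0,\qquad \mathbf F\wedge\partial^2\mathbf H+\partial^2\mathbf F\wedge\mathbf H=0 . \tag{5.2}
$$

By (4.3), the left sides are a cubic and a quadratic form in $\tau$ that are divisible by $\mathcal V$. This proves the claim under (G). It also proves the second equation for $n=2$, where no quadratic form is divisible by $\mathcal V$.

For the first equation at $n=2$, use $\mathcal V=\frac13(t_1^3+t_2^3)$ and denote $\rho$-derivatives by subscripts. The identity $R_3=0$ becomes

$$
A(\tau)+\tfrac23(t_1^3+t_2^3)(t_1B_1+t_2B_2)=0,
$$

where $A=\frac12\partial^2E\wedge\partial E-\frac16E\wedge\partial^3E$ and $B_\alpha=E_\alpha\wedge\partial E_\alpha$, with no sum. The part odd in $t_1$ gives $\tau_2B_1+\tau_1B_2=0$, that is,

$$
E_1\wedge E_{11}=-E_2\wedge E_{22}=:C,\qquad E_1\wedge E_{12}=E_2\wedge E_{12}=0 .
$$

The even part gives $A=-\frac23(\tau_1^3-\tau_2^3)\,C$. It remains to show that $C=0$, so suppose that $C\ne0$ on an open set.

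If $E_{12}\neq0$ somewhere in this set, then locally $E_2=\lambda E_1$ with $\lambda\ne0$. Differentiating in $\rho_1$ gives $0=E_1\wedge E_{12}=\lambda C$, a contradiction.

Hence $E_{12}=0$ identically, so $E_1$ depends only on $\rho_1$ and $E_2$ only on $\rho_2$. The $\tau_1^2\tau_2$ coefficient of $A$ then gives $E_{11}\wedge E_2=0$. So $E_2$ has constant direction and $C=-E_2\wedge E_{22}=0$, again a contradiction.

**Step 2: the shape of each $E$.** Suppose that $E$ has degree three, and fix $\tau$ with $\Gamma=\partial^3E\neq0$. Applying $\partial$ once and twice to the first equation of (5.2) gives $\partial E\wedge\Gamma=\partial^2E\wedge\Gamma=0$. That equation then reduces to $E\wedge\Gamma=0$ for all $\rho$. So $E=\varphi(\rho)\,\Gamma$.

Suppose that $E$ has degree two, with homogeneous parts $E^{(k)}$. The same equation reads

$$
\big(E^{(1)}(\tau)+\rho\cdot\nabla E^{(2)}(\tau)\big)\wedge E^{(2)}(\tau)=0 .
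$$

The term linear in $\rho$ shows that $E^{(2)}$ has a constant direction $\Gamma$. The other term shows that $E^{(1)}$ is parallel to $\Gamma$. So $E=E^{(0)}+\varphi(\rho)\,\Gamma$ with $\varphi(0)=0$.

**Step 3: the doublet.** Let $m\in\{2,3\}$ be the largest degree that occurs. A change of basis in the doublet only rescales the second equation of (5.2). We may therefore assume that $\mathbf F$, $\mathbf H$ and $\mathbf F+\mathbf H$ all have degree $m$. By Step 2,

$$
\mathbf F=\Delta+\varphi\,\Gamma,\qquad \mathbf H=\Delta'+\psi\,\Gamma',
$$

with $\Delta=\Delta'=0$ if $m=3$, and $\varphi(0)=\psi(0)=0$ if $m=2$.

Suppose that $\Gamma\wedge\Gamma'\ne0$. Step 2 applied to $\mathbf F+\mathbf H$ makes $\psi$ proportional to $\varphi$, and we normalize $\psi=\varphi$. The term of top degree in $\rho$ in the second equation of (5.2) is then

$$
2\,\varphi^{(m)}\,\partial^2\varphi^{(m)}\;\Gamma\wedge\Gamma'\neq0,
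$$

a contradiction. So we may take $\Gamma'=\Gamma$. For $m=3$ this is family I.

For $m=2$ the same equation becomes $\Gamma\wedge(\Delta'\,\partial^2\varphi-\Delta\,\partial^2\psi)=0$. If $\varphi^{(2)}$ and $\psi^{(2)}$ are independent, then $\Delta$ and $\Delta'$ are parallel to $\Gamma$, and we have family I. Otherwise a change of basis sets $\psi^{(2)}=0$, and $\Delta'$ is parallel to $\Gamma$. Finally, $\langle F,P'\rangle=0$ in (4.2) gives $\langle\Delta,\Gamma\rangle=0$, which is family II.

In both families all pairings vanish, and hence so do all the charges. ∎

**Corollary.** *Under the hypotheses of Result 3, with $h^{2,1}_-\ge1$, every supersymmetric Minkowski vacuum has an exactly flat direction.*

*Proof.* Put $w=\varphi-S\psi$, and recall that a real three-form with $Z=DZ=0$ vanishes.

In family I this forces $w=0$ at the vacuum. If $Z(\Gamma)=0$ there, the whole hypersurface $w=0$ at fixed $U$ consists of vacua. Otherwise $dw=0$, and $U$ is free.

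In family II we may assume $\Delta\wedge\Gamma\ne0$. Suppose that $Z(\Gamma)=0$. Then $Z(\Delta)=0$ and $DZ(\Delta)=-w\,DZ(\Gamma)$. By (2.3), $\langle\Delta,\Gamma\rangle=0$ makes $w$ real, so $\Delta+w\Gamma=0$, a contradiction.

Hence $Z(\Gamma)\neq0$ and $dw=0$. Since $w$ is a real quadratic polynomial in $(S,T)$, its critical set is an affine space containing both the vacuum and its complex conjugate. The complex line through these two points consists of solutions of $W=dW=0$. ∎

### 5.2 CY orientifolds with $h^{1,1}=1$

Here $\mathcal V\kappa_{11}=\frac23\tau^2$, and $R_5$ and $S_6$ vanish identically. Dropping the Kähler index and expanding in the axions, the rest of (4.3) becomes

$$
\begin{gathered}
F\wedge H'=Q\wedge P',\qquad H\wedge F'=P\wedge Q',\qquad F\wedge F'+H\wedge H'=Q\wedge Q'+P\wedge P',\\
3(F\wedge Q'+P'\wedge H)=4\,Q\wedge P,\qquad Q\wedge F'+H'\wedge P=P'\wedge Q',\\
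3(F\wedge F'+H'\wedge H)=Q\wedge Q'+P'\wedge P .
\end{gathered}\tag{5.3}
$$

**Result 4.** *For $h^{1,1}=1$ and any $h^{2,1}_-$, the eight flux three-forms span a space of dimension at most three.*

*Proof.* The fluxes lie in $H^3\otimes(\mathbf2,\mathbf4)$ of $SL(2)_S\times SL(2)_T$. The first line of (5.3) consists of the third transvectants of the binary cubics $\mathbf F,\mathbf H$. The remaining equations form their second transvectant. These are the $(\mathbf3,\mathbf1)$ and $(\mathbf1,\mathbf3)$ components of $\Lambda^2(\mathbf2,\mathbf4)$, each of which occurs once.

They are therefore the two components of the Lie bracket of $(\mathbf 2,\mathbf 4)$ with itself in

$$
\mathfrak g_2=(\mathbf3,\mathbf1)\oplus(\mathbf1,\mathbf3)\oplus(\mathbf2,\mathbf4).
$$

So (5.3) says that the image of the flux map $(H^3)^*\to(\mathbf2,\mathbf4)$ is an abelian subalgebra of $\mathfrak g_2$. By Malcev's theorem [20], such a subalgebra has dimension at most three. The rank of the flux map is the dimension of the span of the eight forms. ∎

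For $h^{2,1}_-=1$ and $\gamma=0$, the 224 terms of the potential are listed in Appendix B of [1]. The 16 mixed pieces contain 104 of them. On-shell, 120 terms remain, together with the tensions.

### 5.3 The $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold

Write the seven fields $(-S,T_\alpha,U^i)$ as $\Phi_a=\xi_a-i\eta_a$. Then $e^{-K}=16\prod_a\eta_a$, and $W$ is a general real multilinear polynomial. For a subset $A$ of the seven labels, let $\eta^A=\prod_{a\in A}\eta_a$ and $r_A=(\prod_{a\in A}\partial_a)W|_{\eta=0}$. Up to signs, the $r_A$ are the 128 axionic fluxes of [1], and

$$
W=\sum_A(-i)^{|A|}\eta^Ar_A .
$$

The normalized F-term $2i\eta_aD_aW$ is the same sum with the sign reversed whenever $a\in A$. A pair $A,B$ with symmetric difference $D$ therefore enters $V$ with weight $(7-2|D|)-3$ and phase $i^{|B|-|A|}$. Terms with $|D|$ odd cancel, and terms with $|D|=2$ have weight zero. Hence

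$$
V=4e^K\Big[V_\emptyset-\sum_{|D|=4}V_D+2\sum_{|D|=6}V_D\Big],
$$

$$
V_D=\eta^D\sum_{C\subset D^c}(\eta^C)^2\sum_{J\subset D}(-1)^{|J|}\,r_{C\cup J}\,r_{C\cup(D\setminus J)} . \tag{5.4}
$$

Each $V_D$ with $D\neq\emptyset$ has 64 terms. This explains the count of [1]: $2816=128+64\,(35+7)$.

The parent theory now has eight gravitini. They are related by reversing the complex structures of some of the three two-tori. Up to overall conjugation, each reversal conjugates the fields on one line $L$ of a Fano plane:

$$
\{U^1,U^2,U^3\},\qquad\{S,T_i,U^i\},\qquad\{U^i,T_j,T_k\}\quad(i,j,k\text{ distinct}). \tag{5.5}
$$

Conjugating the fields on $L$ multiplies $V_D$ by $(-1)^{|D\cap L|}$. The only sets that meet every line evenly are $\emptyset$ and the seven complements $L^c$. Different $V_D$ have different parities in the $\eta_a$, so they cannot cancel each other. Without sources, the eight potentials therefore agree exactly when

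$$
V_D\equiv0\quad\text{for the 28 four-element sets }D\neq L^c\text{ and the 7 six-element sets.} \tag{5.6}
$$

The function $V_D$ contracts two copies of the flux tensor with $\epsilon$ in each slot $a\in D$. In every other slot it contracts them with a symmetric matrix whose entries $1,\xi_a,|\Phi_a|^2$ are independent functions. So $V_D\equiv0$ amounts to $3^{7-|D|}$ quadratic constraints, and (5.6) contains $28\cdot27+7\cdot3=777$ of them.

**Comparison with maximal supergravity.** As a test of our principle, we check that (5.6) is exactly the known set of $\mathcal N=8$ constraints for this model [3, 14]. Those constraints imply the Ward identity, and hence (5.6).

Conversely, they lie in $\mathbf{133}\oplus\mathbf{8645}=\Lambda^2\mathfrak e_7$ [21]. The orbifold grading, whose Fano structure is described in [22], is

$$
\mathfrak e_7=\mathfrak{sl}_2^{\oplus7}\oplus\bigoplus_L(\mathbf2,\mathbf2,\mathbf2,\mathbf2)_{L^c}.
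$$

The invariant part of $\Lambda^2\mathfrak e_7$ contains only products of at most three $\mathfrak{sl}_2$ triplets. Three occur only on non-collinear points. The space of flux bilinears is multiplicity-free, with one component for each even $D$ and triplets on $D^c$. Every $\mathcal N=8$ constraint is therefore among those in (5.6).

**The missing identities.** The first line in (5.5) is the CY Ward identity. It removes the $V_D$ with $|D\cap\{U^1,U^2,U^3\}|$ odd, which accounts for $16\cdot27+4\cdot3=444$ constraints. The other 333 are the Ward identities of six gravitini that are absent for $SU(3)$ holonomy.

For $(F,H,Q)$ the CY Ward identity gives just the cohomological identities, as Model B showed. So the missing identities of this model [11, 13] all come from the six extra gravitini.

To compare sizes of formulae, we count terms as in [1]. A *monomial formula with $M$ terms* is an expression

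$$
V=e^K\sum_{k=1}^M m_k(\eta)\,\lambda_k\lambda_k' .
$$

Here each $m_k$ is a Laurent monomial in the saxions. The $\lambda_k,\lambda'_k$ are linear in the fluxes, with coefficients that are arbitrary functions of the axions.

**Result 5.** *On the solutions of (5.6),*

$$
V=4e^K\Big[\sum_A(\eta^Ar_A)^2-\sum_LV_{L^c}\Big], \tag{5.7}
$$

*which has $128+7\cdot64=576$ terms. No monomial formula valid on all these solutions has fewer than 576 terms. No monomial formula valid for all fluxes has fewer than 2816.*

*Proof.* Equation (5.7) follows from (5.4) and (5.6). For the bounds, set the axions to zero, so that the $r_A$ are the bare fluxes.

Distinct pairs $(C,D)$ in (5.4) give distinct monomials $\eta^D(\eta^C)^2$. The coefficient of such a monomial is a non-degenerate quadratic form on the $2^{|D|}$-dimensional space $\mathcal R_{C,D}$ where only the fluxes $r_{C\cup J}$, $J\subset D$, are non-zero. A product of two linear forms has rank at most two. This monomial therefore needs at least $2^{|D|-1}$ terms, or one term if $D=\emptyset$. Summing over the pairs in (5.4) gives 2816.

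Now let $D=\emptyset$ or $D=L^c$. A flux tensor in $\mathcal R_{C,D}$ factorizes with a fixed vector in every slot outside $D$. An $\epsilon$-contraction in such a slot vanishes, so $V_{D'}\equiv0$ unless $D'\subset D$. Thus all of $\mathcal R_{C,D}$ solves (5.6), and the rank bound applies on-shell as well. It gives $128+7\cdot8\cdot8=576$. ∎

If three-brane or seven-brane charges are allowed, the four $V_D$ with $D=\{U^1,U^2,U^3,a\}$ are fixed by (4.2) instead of vanishing. They add $\mathcal T/(2s\mathcal V^2)$ to (5.7).

## 6 Summary and conclusions

The part of the U-dual flux potential that is odd under $\Omega\leftrightarrow\bar\Omega$ encodes the flux constraints. The even part is the potential that remains once they are imposed. For a given orientifold one proceeds as follows.

- **Step 1:** Form the axionic three-forms (2.6).
- **Step 2:** Impose (4.2) and (4.3). For generic intersection numbers, this means choosing either (5.1) or vanishing prime fluxes subject to (4.2) and (4.5).
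- **Step 3:** Read off the potential from (3.3) and add the tensions (4.1).

The reductions, not counting the tension terms, are these.

| Model | Master formula of [1] | On-shell |
|---|---|---|
| CY orientifold with $h^{1,1}_-=h^{2,1}_+=0$ | 36 pieces | 20 pieces |
| $h^{1,1}_+=h^{2,1}_-=1$, $\gamma=0$ | 224 terms | 120 terms |
| $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ | 2816 terms (minimal) | 576 terms (minimal) |

The large space of prime fluxes on the torus does not carry over to a CY with generic intersection numbers. There, prime fluxes cannot coexist with a flux-induced D3 or D7 charge, and for $h^{2,1}_-\ge1$ they admit no isolated supersymmetric Minkowski vacuum.

We have used the tree-level Kähler potential for $S$ and $T_\alpha$. Further exotic sources [4] would modify (4.1) and could relax these conclusions. For non-generic cubics the identities (4.3) still hold, but we have not classified their solutions.
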